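\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Prob}{\mathrm P}

\title{A short proof of the saddlepoint approximation\\ for likelihood ratio-like statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolassa and Robinson showed that a tail probability of the likelihood ratio-like statistic is given, with relative error $O(1/n)$, by an integral of the formal saddlepoint density, although the sample mean need not have a density. We give a short and self-contained proof which uses neither an Edgeworth expansion theorem nor a partition of the sample space. A perturbation of size $n^{-2}$ gives the mean a density, which is found by Fourier inversion, and convexity shows that the perturbation is harmless. The proof allows conditioning on any number of lattice coordinates. It also applies to other convex acceptance regions, such as those of the classical permutation statistics.
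\end{abstract}

\section{Introduction}

Tests about a vector of means can be based on $\Lambda(\bar X)$, where $\bar X$ is a mean of $n$ independent random vectors and $\Lambda$ is the Legendre transform of their average cumulant generating function. When $\bar X$ has a density, the saddlepoint approximation of Daniels \cite{D} and Borovkov and Rogozin \cite{BR} can be integrated to give tail probabilities with relative error $O(1/n)$, as in \cite{RRY}. In permutation, rank and bootstrap problems there is no density. Kolassa and Robinson \cite[Theorem 1]{KR} showed that the integral keeps its accuracy under a weak smoothness condition, and their theorem was applied to block designs in \cite{SR}.

The proof in \cite{KR}, which is the only one we know, rests on the general Edgeworth expansion for conjugate distributions in \cite{RHHQ}. Following Osipov \cite{O}, the rejection region is cut into cells of side $1/n$. The expansion is applied in each cell and compared with the saddlepoint density, and the overlapping boundary errors of the cells are summed by a reflection argument. The details are given for the case with no lattice coordinates. Small cells are also the basis of the related results in \cite{BM} and \cite{FRR}.

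Our aim is to prove the theorem from first principles. We add to $\bar X$ a smooth variable of size $n^{-2}$. The sum has a density, and after tilting we need this density only at the mean, where the leading normal term already has relative error $O(1/n)$. The perturbation matters only in a shell of width of order $n^{-2}$ about the boundary of the acceptance region. That region is convex, so the shell is covered by a bounded number of pieces, each having $n$ disjoint translates of comparable mass in the rejection region. The shell therefore has relative mass $O(1/n)$.

Most of the tools are classical. Tilting is due to Cram\'er \cite{C}, and inversion at the saddlepoint is the method of \cite{D}. Smoothing by a small independent variable is used in \cite{S} and \cite{BRR}. Inequality (\ref{sub}) below is of the kind used by Hal\'asz \cite{H} for concentration functions. The covering by half-spaces in the last step is the usual route to the upper bound in Cram\'er's theorem; see \cite{DZ}. What we add is the observation that a single smoothing, together with the translation argument, replaces both the expansion theorem and the summation over cells.

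Section \ref{s2} gives the conditions and the theorem. Section \ref{s3} discusses permutation tests and the role of the conditions. The proof is in Section \ref{s4} and does not depend on Section \ref{s3}.

\section{Notation and main result}\label{s2}

Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$, whose distributions may depend on $n$. Here $d=d_0+d_1$ with $d_0\ge0$ and $d_1\ge1$. The first $d_0$ coordinates lie on a lattice of unit spacing, which after a translation we take to be $\mathbb Z^{d_0}$. We split vectors accordingly, writing $x=(x_0,y)$, $\xi=(\xi_0,\xi_1)$ and, for the mean, $\bar X=(\bar X_0,\bar Y)$. Put
\[
\kappa(\tau)=\frac1n\sum_{j=1}^n\log Ee^{\tau^\top X_j},\qquad
V_\tau=\kappa''(\tau),\qquad
\Lambda(x)=\sup_\tau\{\tau^\top x-\kappa(\tau)\}.
\]
Let $E_\tau$ be expectation under the conjugate measure $e^{n(\tau^\top\bar X-\kappa(\tau))}\,d\Prob$, under which the $X_j$ remain independent. With $Z_j=X_j-E_\tau X_j$, define
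\[
\eta_m(\tau)=\frac1n\sum_{j=1}^nE_\tau\|V_\tau^{-1/2}Z_j\|^m,\qquad
\varphi_\tau(\xi)=\prod_{j=1}^nE_\tau e^{i\xi^\top Z_j},
\]
\[
q_\tau(T)=\sup\Bigl\{|\varphi_\tau(\xi)|:\ \|V_\tau^{1/2}\xi\|>\frac{3}{4\eta_3(\tau)},\ \|\xi_0\|_\infty<\pi,\ \|\xi_1\|_\infty<T\Bigr\}.
\]
We write $|V|$ for a determinant. The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line. The conditions are those of \cite{KR}, read as explained in the remark below.
\begin{itemize}
\item[(A1)] $\Theta$ is a compact neighborhood of $0$ contained in the interior of $\{\kappa<\infty\}$.
\item[(A2)] $|V_\tau|>c$ and $\|V_\tau\|<C$ for $\tau\in\Theta$.
\item[(A3)] $\eta_m(\tau)<C$ for $m\le4$ and $\tau\in\Theta$.
\item[(A4)] $n^{2d_1+2}q_\tau(n^2)<C$ for $\tau\in\Theta$.
\end{itemize}
By (A2), the eigenvalues of $V_\tau$ lie between two positive constants.

For $x\in\mathcal X=\kappa'(\Theta)$, let $\hat\tau$ be the solution of $\kappa'(\hat\tau)=x$. Then $\Lambda(x)=\hat\tau^\top x-\kappa(\hat\tau)$, and the formal saddlepoint density is
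\[
r(x)=(2\pi n)^{-d_0/2}(2\pi/n)^{-d_1/2}|V_{\hat\tau}|^{-1/2}e^{-n\Lambda(x)}.
\]
We condition on $\bar X_0=x_0$, where $nx_0\in\mathbb Z^{d_0}$ and the marginal saddlepoint lies in $\Theta$. That is, $\kappa'(\tau^*)=(x_0,y^*)$ for some $y^*$ and some $\tau^*=(\tau_0^*,0)\in\Theta$. Let $V^*$ be the upper left $d_0\times d_0$ block of $V_{\tau^*}$, and put
\[
\Lambda_0=\tau_0^{*\top}x_0-\kappa(\tau^*),\qquad
r_0=(2\pi n)^{-d_0/2}|V^*|^{-1/2}e^{-n\Lambda_0}.
\]
If $d_0=0$ there is no conditioning, and $\tau^*=0$, $\Lambda_0=0$, $r_0=|V^*|=1$.

The statistic is $L(\bar Y)$, where $L(y)=\Lambda(x_0,y)-\Lambda_0$. The function $L$ is convex and $L(y^*)=0$. On $D=\{y:(x_0,y)\in\mathcal X\}$ the formal conditional density is
\begin{equation}\label{rc}
r(y|x_0)=\frac{r(x_0,y)}{r_0}
=\Bigl(\frac n{2\pi}\Bigr)^{d_1/2}\frac{|V^*|^{1/2}}{|V_{\hat\tau}|^{1/2}}\,e^{-nL(y)}.
\end{equation}
The two measures to be compared are
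\[
\mu(A)=\Prob(\bar Y\in A\mid\bar X_0=x_0),\qquad
\rho(A)=\int_{A\cap D}r(y|x_0)\,dy.
\]

\begin{theorem}\label{main}
Assume \textup{(A1)--(A4)}. Let $\lambda\ge0$ be such that
\begin{equation}\label{range}
\{y:L(y)\le\lambda+3d\,n^{-1}\log n\}\subset D,
\end{equation}
and let $\F=\{y:L(y)\ge\lambda\}$. Then, uniformly in $x_0$ and $\lambda$,
\begin{equation}\label{res}
|\mu(\F)-\rho(\F)|=\rho(\F)\,O(1/n).
\end{equation}
More generally, \textup{(\ref{res})} holds uniformly over all $\F$ whose complement is a convex Borel subset of $\{L\le\lambda\}$. It also holds with $\F\cap D$ in place of $\F$.
\end{theorem}

\begin{remark}
The first assertion is Theorem 1 of \cite{KR}, with four moments in place of five. We have made three points explicit.

(i) In \cite{KR}, (A4) is printed with $q_\tau(n^{-2})$, but the proof there uses $T$ of order $n^2$. With $n^{-2}$ and $d_0=0$ the condition would be empty and would admit lattice variables. Also, $q_\tau$ is printed with $|\varphi_\tau|^{1/n}$ in place of $|\varphi_\tau|$; our choice gives the weaker assumption.

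(ii) The upper bound on $V_\tau$ follows from (A1) when the $X_j$ have a fixed common distribution. In general it is used tacitly in \cite{KR}, where $|V_\tau|$ and $V_\tau^{-1}$ are treated as bounded.

(iii) The conditions and the definition of $r$ concern only $\mathcal X$, and the proof in \cite{KR} takes place in that set. Condition (\ref{range}) says that the level surface lies inside it. When the theorem is applied in \cite{SR}, this is required with a fixed margin in place of $3d\,n^{-1}\log n$.

Section \ref{need} shows that the statement is false without (ii) or without (iii).
\end{remark}

\section{Examples}\label{s3}

\subsection{Permutation tests}

In the two-sample problem of \cite{KR}, the scores $a_j\in\R^l$ satisfy $\sum a_j=0$ and $\sum a_ja_j^\top=nI$. One takes $X_j=(I_j,a_jI_j)$, with independent Bernoulli variables $I_j$ of mean $p$, and conditions on $\bar X_0=p$. In the $k$-sample problem $l=1$ and $I_j$ is the vector of indicators of the first $k-1$ groups. In both cases $\tau^*=0$ and $\|X_j\|^2\le1+\|a_j\|^2$. So the trace of $V_\tau$ is at most $1+l$, and the upper bound in (A2) is automatic.

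Under permutation, the analysis of variance and Mahalanobis statistics have ellipsoids as acceptance regions. When the conditions hold and the ellipsoid lies in $\{L\le\lambda\}$, Theorem \ref{main} gives their tail probabilities, as integrals, with relative error $O(1/n)$. The further reduction of the integral to the Lugannani--Rice and Barndorff-Nielsen forms in \cite[Theorem 2]{KR} is special to $L$.

\subsection{The role of the conditions}\label{need}

Let $d=1$, and let $X_j$ be an equal mixture of a standard normal variable and a random sign. Choose $\Theta$ so that $\mathcal X=[-1,1]$, and take $\lambda=\Lambda(1)$. Conditions (A1)--(A4) hold, but $\F\cap D=\{-1,1\}$ has positive probability and $\rho(\F)=0$. So $\lambda$ must be restricted. For standard normal $X_j$, with $\mathcal X=[-1,1]$ and $\lambda=\frac12-\delta$ for small $\delta$, the proportion of $\mu(\F)$ lying outside $D$ is of order $e^{-n\delta}$. So the margin in (\ref{range}) has the right order.

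For the bound on $V_\tau$, take $d_0=d_1=1$, $x_0=0$ and $M=4^n$. Let $N_\sigma$ take integer values $k$ with probabilities proportional to $e^{-k^2/(2\sigma^2)}$, and let $N$ be an independent standard normal variable. Let $X_j$ be an equal mixture of $(MN_1,N+1)$ and $(N_M,N-1)$. Tilting over $\Theta$ shifts the centers of these distributions and keeps both mixture weights bounded below, so all the conditions hold except $\|V_\tau\|<C$. The event $\bar X_0=0$ occurs with all summands of the first kind with probability at least $c2^{-n}n^{-1/2}$, and otherwise with probability at most $C/M$. Hence $\mu$ concentrates at $y=1$. For small fixed $\lambda>0$ we get $\mu(\F)\to1$, while $\rho(\F)\to0$.

\section{Proof of the main result}\label{s4}

Throughout, $n$ is large, and all constants depend only on $d$, $\Theta$ and the constants in (A2)--(A4). Fix an even $C^\infty$ probability density $h$ supported in the unit ball of $\R^{d_1}$. Its characteristic function $\hat h$ is real, and
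\begin{equation}\label{hhat}
\hat h(t)=1+O(\|t\|),\qquad|\hat h(t)|\le C(1+\|t\|)^{-3d-1}.
\end{equation}
Let $U$ have density $h$ and be independent of the $X_j$. Put $\varepsilon=n^{-2}$, and let $\nu$ be the conditional distribution of $\bar Y+\varepsilon U$ given $\bar X_0=x_0$.

\begin{lemma}\label{dens}
The measure $\nu$ has density $r(y|x_0)(1+O(1/n))$, uniformly for $y\in D$.
\end{lemma}

\begin{proof}
Let $h_\varepsilon$ be the density of $\varepsilon U$, and put $J=1\{\bar X_0=x_0\}\,h_\varepsilon(y-\bar Y)$. The density of $\nu$ at $y$ is $EJ/\Prob(\bar X_0=x_0)$. Take $x=(x_0,y)$ and $\tau=\hat\tau$, and write $V=V_\tau$ and $\varphi=\varphi_\tau=\prod\varphi_j$. Since $J\ge0$, and $J=0$ unless $\|\bar X-x\|\le n^{-2}$,
\begin{equation}\label{tilt}
EJ=e^{-n\Lambda(x)}E_\tau\bigl[e^{-n\tau^\top(\bar X-x)}J\bigr]
=e^{-n\Lambda(x)}E_\tau J\,(1+O(1/n)).
\end{equation}
Put $\Omega=(-\pi,\pi)^{d_0}\times\R^{d_1}$ and $g(\xi)=\hat h(\xi_1/n)$. Fourier inversion of the two factors of $J$ gives $E_\tau J=n^{d_1}(2\pi)^{-d}\int_\Omega g\operatorname{Re}\varphi$. So $EJ=r(x)(1+O(1/n))$ will follow from
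\begin{equation}\label{goal}
\int_\Omega g\operatorname{Re}\varphi\,d\xi=(2\pi/n)^{d/2}|V|^{-1/2}+O(n^{-d/2-1}).
\end{equation}

Suppose first that $\|\xi\|\le n^{-1/3}$. By (A2) and (A3),
$\sum|\varphi_j-1|^2\le\sum E_\tau(\xi^\top Z_j)^4\le Cn\|\xi\|^4=o(1)$. Therefore
\[
\sum\log\varphi_j=\sum(\varphi_j-1)+O(n\|\xi\|^4)
=-\tfrac n2\xi^\top V\xi+i\beta+O(n\|\xi\|^4),
\]
where $\beta=-\frac16\sum E_\tau(\xi^\top Z_j)^3$ is real and $O(n\|\xi\|^3)$. As $\cos\beta=1+O(\beta^2)$,
\[
g\operatorname{Re}\varphi=e^{-n\xi^\top V\xi/2}\bigl(1+O(n^{-1}+n\|\xi\|^4+n^2\|\xi\|^6)\bigr).
\]
Integrating this over $\|\xi\|\le n^{-1/3}$ gives the right side of (\ref{goal}).

To bound the rest of the integral, let $W_j$ be the difference of two independent copies of $Z_j$ under the conjugate measure, and put
\[
\psi(\xi)=\sum(1-|\varphi_j(\xi)|^2)=\sum E_\tau(1-\cos\xi^\top W_j),
\qquad\text{so that}\quad|\varphi|\le e^{-\psi/2}.
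\]
We have $1-\cos t\ge t^2/2-|t|^3/6$. Also $E|a-b|^3\le E(a-b)^2(|a|+|b|)\le4E|a|^3$ for independent copies $a,b$ of a centered variable. Thus, with $s=\|V^{1/2}\xi\|$,
\begin{equation}\label{low}
\psi(\xi)\ge ns^2-\tfrac23n\eta_3s^3\ge\tfrac12ns^2\qquad\text{if }s\le3/(4\eta_3).
\end{equation}
Since $1-\cos t=2\sin^2(t/2)$ and $|\sin(a-b)|\le|\sin a|+|\sin b|$, we also have
\begin{equation}\label{sub}
\psi(\xi-\zeta)\le2\psi(\xi)+2\psi(\zeta).
\end{equation}
Let $Q$ be any closed cube of a small fixed side, and let $\zeta$ minimize $\psi$ on $Q$. By (\ref{sub}) and (\ref{low}), $4\psi(\xi)\ge\psi(\xi-\zeta)\ge cn\|\xi-\zeta\|^2$ on $Q$, and so $\int_Q|\varphi|^{1/2}\le Cn^{-d/2}$. Summing over a grid of such cubes covering $\Omega$, and using (\ref{hhat}), we get
\begin{equation}\label{half}
\int_\Omega|g|\,|\varphi|^{1/2}\,d\xi\le Cn^{-d/2}\sum_Q\sup_Q|g|\le Cn^{d_1-d/2}.
\end{equation}
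On the part of $\Omega$ where $\|\xi\|>n^{-1/3}$ and $\|\xi_1\|<n^2$, either (\ref{low}) or (A4) applies, and gives $|\varphi|^{1/2}\le Cn^{-d_1-1}$. By (\ref{half}), this part contributes $O(n^{-d/2-1})$. By (\ref{hhat}), the part where $\|\xi_1\|\ge n^2$ contributes at most $Cn^{2d_1-3d-1}\le Cn^{-d-1}$. This proves (\ref{goal}).

Finally, if $d_0>0$, tilting by $\tau^*$ gives
\[
\Prob(\bar X_0=x_0)=e^{-n\Lambda_0}(2\pi)^{-d_0}\int_{(-\pi,\pi)^{d_0}}\operatorname{Re}\varphi_{\tau^*}(\xi_0,0)\,d\xi_0.
\]
The same estimates on the subspace $\xi_1=0$, where $g=1$ and a bounded number of $d_0$-dimensional cubes suffices, show that the integral is $(2\pi/n)^{d_0/2}|V^*|^{-1/2}+O(n^{-d_0/2-1})$. So $\Prob(\bar X_0=x_0)=r_0(1+O(1/n))$, and the lemma follows on dividing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the complement of $\F$. Put $\lambda'=\lambda+3d\,n^{-1}\log n$ and
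\[
B=\{L\le\lambda\},\qquad G=\{L\le\lambda'\},\qquad\text{so that}\quad K\subset B\subset G\subset D.
\]
The sets $B$ and $G$ contain $y^*$, and they are closed and convex because $L$ is a supremum of affine functions. By the inverse function theorem, $\Lambda$ is smooth near each point of $\mathcal X$, with $\Lambda'=\hat\tau$ and $\Lambda''=V_{\hat\tau}^{-1}$. Hence $L=\lambda'$ on $\partial G$, and on $G$ we have $\|L'\|\le C$ and $L''\ge cI$. These two bounds show that $G$ has diameter at most $C$. The first also shows that $B$ is at distance at least $cn^{-1}\log n$ from $\partial G$. So all points within $4d/n$ of $B$ lie in $G$, and by (\ref{rc}), for any two such points,
\begin{equation}\label{flat}
r(y|x_0)\ge cn^{d_1/2}e^{-n\lambda},\qquad
r(y'|x_0)\ge c\,r(y|x_0)\quad\text{if }\|y'-y\|\le3d/n.
\end{equation}

Let $H\subset G$ be the set of points at distance at most $\varepsilon$ from $\partial K$. If exactly one of $\bar Y$ and $\bar Y+\varepsilon U$ lies in $K$, then $\bar Y+\varepsilon U\in H$. Thus $|\mu(\F)-\nu(\F)|\le\nu(H)$, and Lemma \ref{dens} gives
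\[
|\mu(\F)-\rho(\F)|\le C\rho(\F)/n+C\rho(H)+\nu(G^c).
\]
Replacing $\F$ by $\F\cap D$ changes the left side by at most $\mu(G^c)$. It remains to show that $\rho(H)$ and $\mu(G^c)+\nu(G^c)$ are at most $C\rho(\F)/n$.

\smallskip
\emph{The shell $H$.} Let $K'$ be the convex set of points at distance at most $\varepsilon$ from $K$. For each of the $2d_1$ vectors $v$ of length $3d\varepsilon$ parallel to a coordinate axis, put
\[
A_v=\{y\in K':y+v\notin K'\}.
\]
These sets cover $H$. Indeed, let $\|y-z\|\le\varepsilon$ with $z\in\partial K$, and let $u$ be the outer unit normal of a hyperplane supporting $K$ at $z$. Some $v$ has $u^\top v\ge3\varepsilon$. Then $y+v$ lies at least $2\varepsilon$ beyond the hyperplane, so $y\in A_v$.

A ray which has left a convex set does not return to it. So the translates $A_v+v,\dots,A_v+nv$ are disjoint from $K'$, and hence from each other. They lie in $\F$ and within $4d/n$ of $B$. By (\ref{flat}),
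\[
\rho(\F)\ge\sum_{j=1}^n\rho(A_v+jv)\ge cn\,\rho(A_v).
\]
Summing over $v$ gives $\rho(H)\le C\rho(\F)/n$.

\smallskip
\emph{The exterior of $G$.} For $z\in\partial G$, with $\tau$ the saddlepoint of $(x_0,z)$, let
\[
\ell_z(y)=\tau^\top(x_0,y)-\kappa(\tau)-\Lambda_0.
\]
This affine function has bounded gradient, and $\ell_z\le L$, $\ell_z(z)=\lambda'$. Since $Ee^{n(\tau^\top\bar X-\kappa(\tau))}=1$,
\[
\int e^{n\ell_z}\,d\mu\le\frac{e^{-n\Lambda_0}}{\Prob(\bar X_0=x_0)}\le Cn^{d_0/2}.
\]
The last bound also holds for $\nu$, as the perturbation changes $n\ell_z$ by $O(1/n)$.

Choose at most $Cn^{d_1}$ points $z\in\partial G$ so that every point of $\partial G$ is within $1/n$ of one of them. If $y\notin G$, the segment from $y^*$ to $y$ meets $\partial G$ at a point $w$, and for one of the chosen $z$,
\[
\ell_z(w)\ge\lambda'-C/n>0=L(y^*)\ge\ell_z(y^*).
\]
So $\ell_z$ increases along the segment, and $\ell_z(y)\ge\lambda'-C/n$. Markov's inequality, applied for each chosen $z$, now gives
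\[
\mu(G^c)+\nu(G^c)\le Cn^{d_1+d_0/2}e^{-n\lambda'}\le Cn^{-2d}e^{-n\lambda}.
\]
On the other hand, an open ball of radius $1/n$ touching $B$ from outside lies in $\F$, so (\ref{flat}) gives $\rho(\F)\ge cn^{-d_1/2}e^{-n\lambda}$. Hence $\mu(G^c)+\nu(G^c)\le C\rho(\F)/n$, as required.
\end{proof}

\end{document}
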